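\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}
\numberwithin{equation}{thm}
\def\cm{\mathsf{CM}}
\def\cmp{\mathsf{CM}_+}
\def\cok{\operatorname{Cok}}
\def\edim{\operatorname{edim}}
\def\GL{\operatorname{GL}}
\def\Hom{\operatorname{Hom}}
\def\Min{\operatorname{Min}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}

\begin{document}
\title[Finite CM$_+$-representation type in dimension one]{Nilpotent fractions and finite CM$_+$-representation type in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C60, 13H10, 16G60}
\keywords{Gorenstein ring, hypersurface, birational extension, maximal Cohen--Macaulay module, punctured spectrum, representation type}
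\begin{abstract}
Kobayashi, Lyle and Takahashi proved that the non-reduced one-dimensional Gorenstein local rings of finite $\cmp$-representation type are the hypersurfaces of type $(\mathrm{A}_\infty)$ and $(\mathrm{D}_\infty)$.
We give a short elementary proof.
A single construction, applied to modules with one and with two generators, determines the nilradical and the branches of such a ring, and the defining equation follows at once.
The construction works over every non-reduced Cohen--Macaulay local ring of dimension one.
\end{abstract}
\maketitle

\section{Introduction}

Finiteness conditions on maximal Cohen--Macaulay modules severely restrict the singularities of a local ring.
If a Cohen--Macaulay local ring has finite $\cm$-representation type, then its singularity is isolated by a theorem of Huneke and Leuschke \cite{HL}, and if it is also Gorenstein, then it is a hypersurface by a theorem of Herzog \cite{H}.
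The simplest non-isolated singularities are the hypersurfaces of type $(\mathrm{A}_\infty)$ and $(\mathrm{D}_\infty)$, which Buchweitz, Greuel and Schreyer \cite{BGS} showed to have countable $\cm$-representation type.
Araya, Iima and Takahashi \cite{AIT} observed that over these rings all but finitely many indecomposable maximal Cohen--Macaulay modules are locally free on the punctured spectrum.
Kobayashi, Lyle and Takahashi \cite{KLT} named this property {\em finite $\cmp$-representation type} and obtained the converse in dimension one.
The aim of this paper is to give a simple proof of their theorem \cite[Theorem 6.1]{KLT}.

\begin{thm}[Kobayashi--Lyle--Takahashi]\label{main}
Let $R$ be a one-dimensional Gorenstein local ring which is a quotient of a regular local ring and is not an isolated singularity.
The following are equivalent.
\begin{enumerate}[\rm(1)]
\item
$R$ is of finite $\cmp$-representation type.
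\item
$R\cong S/(x^2)$ or $R\cong S/(x^2y)$, where $S$ is a regular local ring with regular system of parameters $x,y$.
\end{enumerate}
These conditions imply that $R$ is of countable $\cm$-representation type.
\end{thm}

The contribution of \cite{KLT} is the implication $(1)\Rightarrow(2)$; the other assertions are quoted there from \cite{AIT,BGS}.
The proof in \cite{KLT} first shows that $R$ is a hypersurface $S/(f)$, by bounding the Betti numbers of the residue field.
Results on rings of finite $\cm$-representation type then reduce $f$ to one of the forms $p^2$, $p^2q$, $p^2qr$.
These three cases are treated separately, the last two by analyzing the direct summands of two families of $3\times3$ matrix factorizations.

In Section \ref{n} we replace all of these steps by the following theorem, in which the ring need not be Gorenstein.

\begin{thm}[Proposition \ref{nil} and Theorem \ref{branch}]\label{intro}
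Let $(R,\m)$ be a one-dimensional Cohen--Macaulay local ring of finite $\cmp$-representation type with nilradical $N\ne0$.
Then $\p=(0:N)$ is a minimal prime, and $R/\p$ is a discrete valuation ring.
There is at most one other minimal prime $\q$; if it exists, then $R/\q$ is a discrete valuation ring and $\m=\p+\q$.
\end{thm}

The idea is to adjoin to $R$ a fraction $z/t^n$ with $z$ nilpotent.
This does not change the reduced ring $R/N$, while a fixed finitely generated module not killed by $z$ is stable under $z/t^n$ for only finitely many $n$.
Hence certain modules over $R[z/t^n]$ must decompose when $n$ is large.
For modules with two generators this says that, given a point of the projective line over each branch of $R$, a single matrix in $\GL_2(R)$ moves all these points into $\{0,\infty\}$.
Three choices of the points give the assertions on the branches.

In Section \ref{g} we deduce Theorem \ref{main}.
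As in \cite{KLT}, the implication $(2)\Rightarrow(1)$ and the countability come from the list of modules over $S/(x^2y)$ given in \cite{BGS}.
So that no classification has to be taken on trust, we prove what we need of this list in Section \ref{l}, which a reader content with the citation may skip.

The use of finite birational extensions in this subject is classical; see Bass \cite{B} and \cite[Chapter 4]{LW}.
Extensions by nilpotent fractions appear in work of Leuschke and Wiegand \cite[Section 2]{LW2}, and one such extension is used for the case $f=p^2$ in \cite[Theorem 6.5]{KLT}.
What is added here is the passage to arbitrarily large denominators for a fixed module over the total quotient ring (Lemma \ref{key}), and the resulting condition on $\GL_2(R)$ (Proposition \ref{rows}).

\section{Preliminaries}\label{p}

In this section we fix notation and record the standard facts that we use.

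\begin{conv}
All rings are commutative noetherian, and all modules over them are finitely generated.
We write $\Min R$ for the set of minimal primes of $R$, and $\kappa(\q)$ for the fraction field of $R/\q$.
Numbered references to \cite{KLT} follow its arXiv version.
\end{conv}

\begin{dfn}
Let $R$ be a Cohen--Macaulay local ring.
Write $\cm(R)$ for the class of maximal Cohen--Macaulay $R$-modules, and $\cmp(R)$ for the class of those $M\in\cm(R)$ for which $M_\q$ is nonfree at some nonmaximal prime $\q$.
The ring $R$ is of {\em finite $\cmp$-representation type} if the indecomposable modules in $\cmp(R)$ fall into finitely many isomorphism classes.
It is of {\em countable $\cm$-representation type} if the isomorphism classes of indecomposable modules in $\cm(R)$ form a countably infinite set.
\end{dfn}

\begin{rem}\label{facts}
\begin{enumerate}[(1)]
\item
Let $S$ be a two-dimensional regular local ring and $I$ an ideal such that $S/I$ has positive depth.
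By the Auslander--Buchsbaum formula $I$ is free, hence principal.
Passing to the completion, we see that a one-dimensional Cohen--Macaulay local ring of embedding dimension at most two is Gorenstein.
\item
Let $R$ and $R/I$ be Gorenstein local rings of the same dimension.
Then the ideal $(0:I)\cong\Hom_R(R/I,R)$ is a canonical module of $R/I$, hence principal; see \cite[Theorem 3.3.7]{BH}.
\end{enumerate}
\end{rem}

\section{The nilradical and the branches}\label{n}

Throughout this section, $(R,\m)$ is a one-dimensional Cohen--Macaulay local ring with nilradical $N\ne0$.
Fix a non-zerodivisor $t\in\m$.
The total quotient ring of $R$ is the artinian ring
$$
Q=R_t=\prod_{\q\in\Min R}R_\q.
$$
An $R$-module $M$ is in $\cm(R)$ if and only if $t$ acts injectively on it, and it is then in $\cmp(R)$ if and only if the $Q$-module $M_t$ is not projective.

By a {\em thickening} of $R$ we mean a ring $T$, module-finite over $R$, with $R\subseteq T\subseteq R+NQ$.
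The reduced ring of a thickening is $R/N$, so every thickening is local.
The next lemma is our only source of infinite families of modules.

\begin{lem}\label{key}
Let $V=Qv_1+\cdots+Qv_r$ be a $Q$-module with $NV\ne0$.
Suppose that for every thickening $T$ the $T$-module $Tv_1+\cdots+Tv_r$ is indecomposable.
Then there are infinitely many nonisomorphic indecomposable modules $M\in\cm(R)$ with $M_t\cong V$.
In particular, if $R$ is of finite $\cmp$-representation type, then $V$ is projective.
\end{lem}

\begin{proof}
Choose $z\in N$ with $zV\ne0$.
For $n\ge1$ put
$$
T_n=R[z/t^n],\qquad M_n=T_nv_1+\cdots+T_nv_r\subseteq V.
$$
As $z/t^n$ is nilpotent, $T_n$ is a thickening.
Thus $M_n\in\cm(R)$ and $(M_n)_t=V$.
Every $R$-endomorphism of $M_n$ extends to a $Q$-endomorphism of $V$, and so is $T_n$-linear.
Hence $M_n$ is indecomposable over $R$.

We have $zM_n\subseteq t^nM_n$.
If one module $M$ were isomorphic to $M_n$ for infinitely many $n$, then $zM\subseteq\bigcap_nt^nM=0$ by Krull's intersection theorem, contradicting $zV\ne0$.
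\end{proof}

The case of one generator determines the nilradical.

\begin{prop}\label{nil}
Suppose that $R$ is of finite $\cmp$-representation type.
Then $\p=(0:N)$ is a minimal prime, $R_\p$ is not a field, and $\p R_\q$ is a simple $R_\q$-module for every $\q\in\Min R$.
\end{prop}

\begin{proof}
Assume that $Q$ has an ideal $J$ with $0\ne J\subsetneq NQ$, and put $V=Q/J$.
Then $NV\ne0$, and $V$ is not projective, since a nonzero nilpotent ideal is not generated by an idempotent.
Nonzero cyclic modules over local rings are indecomposable, so this contradicts Lemma \ref{key} with $r=1$.

Therefore $NQ$ is a simple $Q$-module, that is, $NQ\cong\kappa(\p)$ for some $\p\in\Min R$.
As $0\ne N\subseteq NQ$, we get $(0:N)=\p$.
Moreover $\p R_\p=NR_\p\cong\kappa(\p)$.
For a minimal prime $\q\ne\p$ we have $\q R_\q=NR_\q=0$, so that $\p R_\q=R_\q$ is a field.
\end{proof}

The case of two generators gives a condition on the reduced ring.

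\begin{prop}\label{rows}
Suppose that $R$ is of finite $\cmp$-representation type.
Let an element $a_\q\in\kappa(\q)$ be given for each $\q\in\Min R$.
Then there is a matrix in $\GL_2(R)$ such that, for each $\q\in\Min R$, one of its two rows $(\alpha,\beta)$ satisfies $\alpha+\beta a_\q=0$ in $\kappa(\q)$.
\end{prop}

\begin{proof}
Lift the family $(a_\q)$ to an element $a\in Q$.
With $\p$ as in Proposition \ref{nil}, put
$$
w=\begin{pmatrix}1\\a\end{pmatrix}\in Q^2,\qquad W=\p Qw,\qquad V=Q^2/W.
$$
Since $w$ is part of a basis of $Q^2$, we have $V\cong\kappa(\p)\oplus Q$.
Thus $NV\ne0$ and $V$ is not projective.
By Lemma \ref{key} there is a thickening $T$ such that the image of $T^2$ in $V$ is a direct sum of two nonzero $T$-modules.
As $T$ is local, Nakayama's lemma shows that both summands are cyclic and that their generators lift to a basis $e_1,e_2$ of $T^2$.
Inverting $t$, we find that $V$ is the direct sum of the images of $Qe_1$ and $Qe_2$, which means that
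$$
W=(W\cap Qe_1)\oplus(W\cap Qe_2).
$$

Write $w=c_1e_1+c_2e_2$ with $c_1,c_2\in Q$, and let $\q\in\Min R$.
The module $W_\q=\p R_\q w$ is simple by Proposition \ref{nil}, so it is contained in $R_\q e_1$ or in $R_\q e_2$.
Hence one of $c_1,c_2$ annihilates $\p R_\q\ne0$, and therefore maps to zero in $\kappa(\q)$.
Now $c_1,c_2$ are the entries of $Aw$, where $A\in\GL_2(T)$ is the inverse of the matrix with columns $e_1,e_2$.
Since $T\subseteq R+NQ$, the matrix $A$ is congruent modulo $NQ$ to a matrix over $R$.
The latter is invertible over $R/N$, hence over $R$, and has the required property.
\end{proof}

We can now read off the branches of $R$.

\begin{thm}\label{branch}
Suppose that $R$ is of finite $\cmp$-representation type.
\begin{enumerate}[\rm(1)]
\item
For each $\q\in\Min R$, the ring $R/\q$ is a discrete valuation ring.
\item
The ring $R$ has at most two minimal primes.
\item
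If $R$ has two minimal primes $\p,\q$, then $\m=\p+\q$.
\end{enumerate}
\end{thm}

\begin{proof}
We apply Proposition \ref{rows} three times, taking the unspecified $a_\q$ to be zero.
Say that a row $(\alpha,\beta)$ {\em vanishes at $\q$} if $\alpha+\beta a_\q=0$.
Note that every row and every column of a matrix in $\GL_2(R)$ contains a unit.

(1) Let $a_\q\in\kappa(\q)$ be any nonzero element, and let $(\alpha,\beta)$ be a row vanishing at $\q$.
As $\beta$ or $\alpha$ is a unit, $a_\q$ or $a_\q^{-1}$ belongs to $R/\q$.
Thus $R/\q$ is a valuation ring, and it is noetherian of dimension one.

(2) Suppose that there are three distinct minimal primes, and assign to them the values $0$, $1$ and $1/t$.
A row $(\alpha,\beta)$ vanishing at the first, the second or the third satisfies $\alpha\in\m$, $\alpha+\beta\in\m$ or $\beta\in\m$, respectively.
Some row vanishes at two of them, and then both of its entries lie in $\m$, a contradiction.

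(3) Let $c\in\m$, and take $a_\p=0$ and $a_\q=c$.
A row vanishing at either prime has its first entry in $\m$.
Since the first column contains a unit, the same row $(\alpha,\beta)$ vanishes at both primes.
Then $\alpha\in\p$, $\alpha+\beta c\in\q$, and $\beta$ is a unit.
Hence $c\in\p+\q$.
\end{proof}

\section{The Gorenstein rings of finite CM$_+$-representation type}\label{g}

This section contains the proof of Theorem \ref{main}.
Recall that a one-dimensional Cohen--Macaulay local ring is an isolated singularity exactly when it is reduced, so the results of Section \ref{n} apply.

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem \ref{main}]
Let $\p=(0:N)$, a minimal prime by Proposition \ref{nil}.
By Theorem \ref{branch} we can choose $y\in\m$ which generates $\m/\p$ and lies in the second minimal prime $\q$, if there is one.
Then $y\p\subseteq N$.

The reduced ring $R/N$ has embedding dimension at most two.
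Indeed, either it is the discrete valuation ring $R/\p$, or $N=\p\cap\q$ and $\m/N$ is the sum of the cyclic modules $\p/N\cong\m/\q$ and $\q/N\cong\m/\p$.
By Remark \ref{facts}, the ring $R/N$ is Gorenstein and $\p=(0:N)$ is principal, say $\p=(x)$.
We obtain
$$
\m=(x,y),\qquad x^2y=x\cdot xy\in\p N=0.
$$

As $R$ is not regular, $\edim R=2$.
Write $R=S/I$ with $S$ regular local; factoring out elements of $I$ that are part of a regular system of parameters, we may assume $\dim S=2$.
Lift $x,y$ to a regular system of parameters of $S$.
By Remark \ref{facts}(1) the ideal $I$ is generated by a single element, which divides $x^2y$.
This element is not squarefree because $R$ is not reduced.
Thus $I=(x^2)$ or $I=(x^2y)$.
\end{proof}

\begin{rem}
For $R=S/(p^2q)$, the statement of \cite[Theorem 6.12]{KLT} is that $S/(p)$ and $S/(q)$ are regular.
Theorem \ref{main} also requires that $p,q$ generate the maximal ideal of $S$, which excludes rings such as $S/(x^2(x+y^2))$.
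Here this is supplied by Theorem \ref{branch}(3).
\end{rem}

For the rest of the paper, $S$ is a regular local ring with regular system of parameters $x,y$.
For $\alpha,\beta\in\{0,1\}$ and $n\ge0$ we put
$$
X(\alpha,\beta,n)=\cok_S\begin{pmatrix}xy^\alpha&y^{n+\alpha}\\0&-xy^\beta\end{pmatrix}
=\langle\,g,h\mid xy^\alpha g=0,\ xy^\beta h=y^{n+\alpha}g\,\rangle.
$$
The relations show that this module is killed by $x^2y$, and it has positive depth since the matrix is injective.
Once $y$ is inverted the generator $g$ can be eliminated, and we get
\begin{equation}\label{free}
X(\alpha,\beta,n)_{(x)}\cong S_{(x)}/(x^2).
\end{equation}
The following is part of \cite[Proposition 4.2]{BGS}; a proof is given in Section \ref{l}.

\begin{prop}[Buchweitz--Greuel--Schreyer]\label{list}
Every maximal Cohen--Macaulay $S/(x^2y)$-module is a direct sum of modules of the form $X(\alpha,\beta,n)$ or $S/(f)$ with $f$ dividing $x^2y$.
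\end{prop}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $R$ be $S/(x^2)$ or $S/(x^2y)$.
An indecomposable module in $\cm(R)$ is an indecomposable maximal Cohen--Macaulay $S/(x^2y)$-module, so it is one of the countably many modules of Proposition \ref{list}.
Infinitely many isomorphism classes occur, by Lemma \ref{key} with $V=Q$ and $r=1$.
Thus $R$ is of countable $\cm$-representation type.
The only nonmaximal prime at which $R$ is not a field is $(x)$, and $R_{(x)}=S_{(x)}/(x^2)$.
By \eqref{free}, an indecomposable module in $\cmp(R)$ must be one of the finitely many modules $S/(f)$.
This proves $(2)\Rightarrow(1)$.
\end{proof}

\section{On the modules over the hypersurface $S/(x^2y)$}\label{l}

In this section we prove Proposition \ref{list}, independently of Section \ref{n}.
We begin with a refinement of the Smith normal form.
It is a version of the well-known fact that two lattice chains have a common adapted basis, which is the Bruhat decomposition of Iwahori and Matsumoto \cite{IM}.

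\begin{lem}\label{smith}
Let $D$ be a discrete valuation ring with uniformizer $y$.
Let $L$ be a free $D$-module with submodules $yL\subseteq C\subseteq L$ and $yV\subseteq U\subseteq V\subseteq L$.
Then there are a basis $u_1,\dots,u_r$ of $L$, a basis of $V$ of the form $v_i=y^{n_i}u_i$ $(1\le i\le s)$, and $\alpha_i,\beta_i\in\{0,1\}$ such that
$$
C=\bigoplus_{i=1}^rDy^{1-\alpha_i}u_i,\qquad U=\bigoplus_{i=1}^sDy^{1-\beta_i}v_i.
$$
\end{lem}

\begin{proof}
Lifting suitable bases of $L/yL$ and $V/yV$, we find bases $(u_i)$ of $L$ and $(v_j)$ of $V$ with
$$
C=Du_1+\cdots+Du_a+yL,\qquad U=Dv_1+\cdots+Dv_b+yV.
$$
These equalities are preserved if we add to a basis vector $d$ times another vector of the same basis, provided that the latter has smaller index or $d\in(y)$.

Write $v_j=\sum_ic_{ij}u_i$.
Among the coefficients of least valuation, choose $c_{ij}$ with $j$ smallest, and then with $i$ largest.
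Replace $u_i$ by $u_i+\sum_{k\ne i}(c_{kj}/c_{ij})u_k$, and each $v_l$ with $l\ne j$ by $v_l-(c_{il}/c_{ij})v_j$.
These changes are of the permitted kind, as $c_{kj}/c_{ij}\in(y)$ for $k>i$ and $c_{il}/c_{ij}\in(y)$ for $l<j$.
Now $v_j=c_{ij}u_i$, and the other $v_l$ lie in the span of the other $u_k$.
Repeat the procedure on these remaining vectors until the $v_l$ are exhausted, then renumber and rescale by units.
\end{proof}

\begin{proof}[Proof of Proposition \ref{list}]
Let $M$ be a maximal Cohen--Macaulay $S/(x^2y)$-module.
No nonzero element of $M$ is killed by both $x$ and $y$.
Hence a submodule killed by $x$ (resp.\ $y$) is free over the discrete valuation ring $S/(x)$ (resp.\ $S/(y)$).
In particular, putting $M^\circ=(0:_Mx^2)$, we see that $M/M^\circ\cong x^2M$ is free over $S/(y)$.

Since $yM\subseteq M^\circ$, Lemma \ref{smith} applies to $D=S/(x)$ and
$$
L=(0:_Mx),\qquad C=L\cap yM,\qquad V=xM^\circ,\qquad U=xyM.
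$$
We have $u_i\in yM$ if $\alpha_i=1$, and $v_i\in xyM$ if $\beta_i=1$.
So there are $g_i,h_i\in M$ with $y^{\alpha_i}g_i=u_i$ for $i\le r$ and $xy^{\beta_i}h_i=v_i$ for $i\le s$.
They satisfy $xy^{\alpha_i}g_i=0$ and $xy^{\beta_i}h_i=y^{n_i+\alpha_i}g_i$.
Together with the inclusion of the free $S/(y)$-module $(0:_My)$, they define a homomorphism
$$
\pi:\ X=\bigoplus_{i\le s}X(\alpha_i,\beta_i,n_i)\ \oplus\bigoplus_{s<i\le r}S/(xy^{\alpha_i})\ \oplus\ (0:_My)\longrightarrow M.
$$

First, $\pi$ is surjective.
Indeed, let $M'$ be its image.
The elements $xyh_i$ generate $U$ and the elements $yg_i$ generate $C$, so $U\subseteq xyM'$ and $C\subseteq yM'$.
Given $m\in M$, choose $m'\in M'$ with $xym=xym'$.
Then $y(m-m')\in C$, so $y(m-m')=ym''$ for some $m''\in M'$.
Thus $m-m'-m''\in(0:_My)\subseteq M'$, and $m\in M'$.

Next, $\pi$ maps $X^\circ=(0:_Xx^2)$ isomorphically onto $M^\circ$.
The exact sequence $0\to L\to M^\circ\xrightarrow{x}V\to0$ shows that $M^\circ$ is generated by the elements $y^{\alpha_i}g_i$ and $y^{\beta_i}h_i$, and the corresponding elements of $X$ lie in $X^\circ$.
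Hence $X^\circ\to M^\circ$ is surjective.
By the same sequence and \eqref{free}, both modules have length $r+s$ after localization at $(x)$.
The kernel is killed by $x^2$ and vanishes at $(x)$, so it has finite length, and it is zero because $X$ has positive depth.

By the snake lemma, the kernel $K$ of $\pi$ maps isomorphically onto the kernel of $X/X^\circ\to M/M^\circ$.
This is a surjection of free $S/(y)$-modules, and so it splits.
Thus $K$ is free over $S/(y)$, and there is a retraction $X\to X/X^\circ\to K$.
Consequently
$$
X\cong M\oplus(S/(y))^{\oplus e}\quad\text{for some }e\ge0.
$$

A module with local endomorphism ring, such as $S/(y)$, can be cancelled from direct sums, and if it is a summand of a finite direct sum, then it is a summand of one of the terms \cite[Lemma 1.2]{LW}.
So if $e>0$, then $S/(y)$ splits off one of the terms $X(\alpha,\beta,n)$ or $S/(f)$ of $X$.
The complement needs at most one generator, and by Remark \ref{facts}(1) it is zero or again of the form $S/(f)$ with $f$ dividing $x^2y$.
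Cancelling the $e$ copies of $S/(y)$ one at a time, we obtain the required decomposition of $M$.
\end{proof}

\end{document}
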